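# The optimal size condition for transferring $L^p$ bounds to Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal and Schmeisser proved that an $L^p$-bounded operator dominated off the diagonal by $|x-y|^{-n}$ acts on vector-valued Morrey spaces, with companion results for their preduals. We characterize the majorants $k(x-y)$, with bounded mass on dyadic annuli, for which this principle holds. In particular it holds for $k(y)=|\Omega(y/|y|)|\,|y|^{-n}$ with $\Omega\in L\log L$, on every Morrey space $\mathcal M^{p,\lambda}$ with $1<p<\infty$ and $0<\lambda<n$. For $\lambda\ge1$ the class $L\log L$ is optimal, even for singular integrals with odd kernel, and it cannot be replaced by $H^1(S^{n-1})$. We also find the optimal class for the rough maximal operator, which depends on $p$.

## 1. Setting and known results

Let $1<p<\infty$ and $0<\lambda<n$. Balls are open, and $B_r=B(0,r)$. The Morrey space $\mathcal M=\mathcal M^{p,\lambda}(\mathbb R^n)$ has norm
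$$\|f\|_{\mathcal M}=\sup_{x,\,r}r^{-\lambda/p}\|f\|_{L^p(B(x,r))}.$$
Let $\mathring{\mathcal M}$ be the closure of $C_c^\infty$ in $\mathcal M$. A *block* is a function $b$ that vanishes outside a ball of some radius $r$ and has $\|b\|_{p'}\le r^{-\lambda/p}$. The Banach lattice $\mathcal H$ consists of the sums $\sum c_ib_i$ of blocks with $\sum|c_i|<\infty$, normed by $\inf\sum|c_i|$. We use the known duality $(\mathring{\mathcal M})^*=\mathcal H$ under the integral pairing [AX, RT].

In [RS] these spaces are $L^r_p$, $\mathring L^r_p$ and $H^\varrho L_{p'}$, with $\lambda=n+pr$. Their versions with values in a Banach space $X$ are written $\mathcal M(X)$, and so on, and $|f|$ denotes the pointwise norm. Implicit constants depend only on $n$ and the exponents.

The main theorem of Rosenthal and Schmeisser [RS, Theorem 4.3] concerns linear or sublinear operators $T_j:C_c^\infty\to C(\mathbb R^n)$. They are assumed to be jointly bounded on $L^p(\ell^q)$ and to satisfy the Soria–Weiss condition [SW]
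$$|T_jf(x)|\le\int k(x-y)|f(y)|\,dy\quad(x\notin\operatorname{supp}f),\qquad k(y)=c|y|^{-n}.$$
The conclusion is boundedness on $\mathring{\mathcal M}(\ell^q)$. For linear operators, duality also gives an extension to $\mathcal M(\ell^q)$ and boundedness of the adjoints on $\mathcal H(\ell^{q'})$.

The main test case beyond this condition is the rough majorant
$$k_\Omega(y)=|\Omega(y/|y|)|\,|y|^{-n}.$$
The best results I know are the following.

* Lu, Yang and Zhou [LYZ], Ding, Yang and Zhou [DYZ], Chen, Ding and Wang [CDW], and Balakishiyev et al. [BGGS] treat $\Omega\in L^\tau(S^{n-1})$. The exponent $\tau>1$ is tied to $p$ or $\lambda$, through conditions such as $\tau\ge p'$, $\tau>p$ or $\tau>n/(n-\lambda)$.
* For rough singular integrals, the power-weight inequalities of Muckenhoupt and Wheeden [MW] yield the range $\lambda<\min\{n,\,1+(n-1)p/\tau'\}$.
* Duoandikoetxea and Rosenthal [DR] replace the size condition by Muckenhoupt-weighted inequalities. This covers nonlinear operators and weighted Morrey spaces. For $\tau<\infty$ it inherits the restrictions of the weighted theory.
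* Ho [Ho] gives a sufficient Herz-space condition on the kernel. The recent note [SS] proves that Morrey and $L^p$ bounds are equivalent for convolution Calderón–Zygmund operators.

To my knowledge, for fixed $p$ and $\lambda>1$ the transference principle was not known even for $\Omega\in L^\tau$ with $\tau$ near $1$, and no necessary and sufficient condition on $k$ was known.

## 2. New results

Put $A_R=\{R<|y|\le2R\}$. A *majorant* is a measurable function $k\ge0$ with
$$D:=\sup_{R>0}\int_{A_R}k<\infty.$$
Write $k_{>r}=k\mathbf 1_{\{|y|>r\}}$.

Let $X,Y$ be Banach spaces. A possibly nonlinear map $T:L^p(X)\to L^p(Y)$ with $T0=0$ is *$(k,p)$-admissible with constant $L$* if, for all $f,g$,
$$\|Tf-Tg\|_p\le L\|f-g\|_p,\tag{A1}$$
$$|Tf-Tg|\le k*|f-g|\quad\text{a.e. outside }\operatorname{supp}(f-g).\tag{A2}$$

Let $Q_m=m+[-\frac12,\frac12)^n$ for $m\in\mathbb Z^n$. Let $\mathcal F$ be the set of sequences $F_m\ge0$ such that
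$$\sum_{m\in B(z,\rho)}F_m^p\le\rho^\lambda\qquad(z\in\mathbb R^n,\ \rho\ge1).$$
In particular $F_m\le1$. For $h\ge0$ define
$$N_r(h)=\sup_{F\in\mathcal F}\sum_mF_m\int_{rQ_m}h,\qquad [k]=\sup_{r>0}N_r(k_{>r}).$$

**Theorem 1 (exact criterion).** Let $k$ be a majorant. Suppose first that $[k]<\infty$.

1. If $T$ is $(k,p)$-admissible, then $\widetilde Tf=\lim_{R\to\infty}T(f\mathbf 1_{B_R})$ exists in $L^p_{\rm loc}(Y)$ for every $f\in\mathcal M(X)$, and
$$\|\widetilde Tf-\widetilde Tg\|_{\mathcal M(Y)}\lesssim(L+[k])\,\|f-g\|_{\mathcal M(X)}.$$
Moreover, $\widetilde T$ is the only extension of $T|_{L^p\cap\mathcal M}$ that satisfies (A2) on $\mathcal M(X)$.
2. This extension maps $\mathring{\mathcal M}(X)$ into $\mathring{\mathcal M}(Y)$.
3. If $T$ is $(k,p')$-admissible, then $T|_{L^{p'}\cap\mathcal H}$ extends uniquely to a Lipschitz map $\mathcal H(X)\to\mathcal H(Y)$, with constant $\lesssim L+[k]$.

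Conversely, if $[k]=\infty$, there is a positive linear integral operator with kernel at most $k(x-y)$ that is bounded on $L^p$ and unbounded on $\mathcal M$.

Here and below, "unbounded" means that the norm inequality fails already for bounded functions of compact support.

The next theorem makes the criterion usable. For $0<t\le1$ set
$$W_k(t)=\sup\Big\{\int_Ek:\ R>0,\ E\subset A_R,\ |E|\le t|A_R|\Big\}.$$
Whenever $\Omega$ appears, we assume $n\ge2$ and $\Omega\in L^1(S^{n-1},\sigma)$, where $\sigma$ is normalized surface measure. With $\Omega^*$ the decreasing rearrangement of $|\Omega|$, put
$$W_\Omega(t)=\int_0^t\Omega^*,\qquad \|\Omega\|_{(1,s)}=\Big(\int_0^1W_\Omega(t)^s\,\frac{dt}t\Big)^{1/s}\quad(1\le s<\infty).$$
By Fubini's theorem, $\|\Omega\|_{(1,1)}=\int_0^1\Omega^*(t)\log(1/t)\,dt$, which is the usual norm of $L\log L$.

**Theorem 2.** For all $1<p<\infty$ and $0<\lambda<n$,
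$$[k]\lesssim\int_0^1W_k(t)\,\frac{dt}t,\qquad [k_\Omega]\lesssim\|\Omega\|_{L\log L}.$$
If $\lambda<1$, then $[k_\Omega]\lesssim\|\Omega\|_1$.

The range $\lambda<1$ is also accessible through power weights. It is included to locate the threshold.

Now consider
$$T_\Omega f(x)=\lim_{\varepsilon\to0}\int_{|y|>\varepsilon}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy,\qquad M_\Omega f(x)=\sup_{R>0}\frac1{R^n}\int_{B_R}|\Omega(y/|y|)f(x-y)|\,dy,$$
and the maximal truncation $T_\Omega^*$. Define the *odd rearrangement* of $\Omega$ by
$$\Theta(\theta)=\operatorname{sgn}(\theta_n)\,\Omega^*\big(\sigma\{\xi:|\xi_n|\ge|\theta_n|\}\big).$$
Then $|\Theta|$ and $|\Omega|$ are equimeasurable.

**Theorem 3 (singular integrals).**

(a) Let $\Omega\in L\log L$ have mean zero. For all $1<p<\infty$ and $0<\lambda<n$, the principal value $T_\Omega f$ exists a.e. for every $f\in\mathcal M$. Both $T_\Omega$ and $T_\Omega^*$ are bounded on $\mathcal M$, $\mathring{\mathcal M}$ and $\mathcal H$. The operator $T_\Omega$ is also bounded on their $\ell^q$-valued versions, $1<q<\infty$.

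(b) If $\Omega\notin L\log L$, then $T_\Theta$ is unbounded on every $\mathcal M^{p,\lambda}$ with $1\le\lambda<n$.

(c) There is a mean-zero $\Omega\in H^1(S^{n-1})$ such that $T_\Omega$ is unbounded on every $\mathcal M^{p,\lambda}$ with $1\le\lambda<n$.

The operators in (b) and (c) are bounded on every $L^p$, $1<p<\infty$, by [CZ] and [Co, RW] respectively. By Theorems 1 and 2 they are therefore bounded on $\mathcal M^{p,\lambda}$ exactly when $\lambda<1$.

**Theorem 4 (maximal operators).** Let $1<q\le\infty$ and $s=\min(p,q)$. The inequality
$$\big\|\,\|(M_\Omega f_i)_i\|_{\ell^q}\big\|_{\mathcal M}\le C\,\big\|\,\|(f_i)_i\|_{\ell^q}\big\|_{\mathcal M}\tag{1}$$
holds with $C\lesssim\|\Omega\|_{(1,s)}$, and with $C\lesssim\|\Omega\|_1$ if $\lambda<1$. If $\lambda\ge1$ and $\|\Omega\|_{(1,s)}=\infty$, then (1) fails for $M_\Theta$.

The case $q=\infty$ is equivalent to the scalar inequality. Thus the weakest rearrangement-invariant conditions on $\Omega$ are as follows.

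| | $0<\lambda<1$ | $1\le\lambda<n$ |
|---|---|---|
| all $(k_\Omega,p)$-admissible operators | $L^1$ | $L\log L$ |
| $T_\Omega$ with $\Omega$ odd | $L^1$ | $L\log L$ |
| $M_\Omega$ on $\mathcal M^{p,\lambda}(\ell^q)$ | $L^1$ | $\Vert\Omega\Vert_{(1,\min(p,q))}<\infty$ |

**Relation to [RS].** Take $X=Y=\ell^q$, $T=(T_j)$ and $k=c|y|^{-n}$, so that $W_k(t)\lesssim ct$. The hypotheses of [RS] and Minkowski's inequality give (A1) and (A2) for finite sequences of test functions. Both extend to $L^p(\ell^q)$ by density. For (A2), approximate $f-g$ by functions vanishing near the given point and use $k_{>r}\in L^{p'}$.

Theorems 1 and 2 therefore contain the main theorem of [RS], with the statement on adjoints following by duality as it does there. Continuity of $T_jf$ is no longer assumed, and parts 1 and 3 do not require linearity.

## 3. The tail estimate

We use the classical splitting into a near and a far part, which goes back to Peetre [Pe]. The far part is usually estimated using only balls concentric with the given ball. We instead use the Morrey condition on all its translates at once, in the spirit of Young's inequality for Wiener amalgam spaces. Part (b) of the next lemma shows that this loses nothing.

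**Lemma 5.** Let $h\ge0$, let $B$ be a ball of radius $r$, and put $a_m=\int_{rQ_m}h$.

(a) For $f\ge0$, $\ \|h*f\|_{L^p(B)}\lesssim r^{\lambda/p}N_r(h)\|f\|_{\mathcal M}$.

(b) If $0<N_r(h)<\infty$, the reverse inequality holds for some nonzero bounded $f\ge0$ of compact support.

(c) For $f\ge0$, $\ \|h*f\|_{L^p(B)}\lesssim\|a\|_{\ell^{p'}}\|f\|_p$.

*Proof.* By translation and dilation we may take $B=B_1$. Let $\kappa=1+\sqrt n$ and $V_m=B(-m,\kappa)$. These balls have bounded overlap, and $B_1-y\subset V_m$ for $y\in Q_m$. Minkowski's inequality gives
$$\|h*f\|_{L^p(B_1)}\le\sum_ma_mF_m,\qquad F_m=\|f\|_{L^p(V_m)}.$$
Since $\|F\|_{\ell^p}\lesssim\|f\|_p$, this proves (c). For $\rho\ge1$,
$$\sum_{m\in B(z,\rho)}F_m^p\lesssim\int_{B(-z,\rho+\kappa)}f^p\lesssim\rho^\lambda\|f\|_{\mathcal M}^p,$$
which proves (a).

For (b), choose a finitely supported $F\in\mathcal F$ with $\sum a_mF_m\ge N_1(h)/2$, and put $f=\sum F_m\mathbf 1_{V_m}$. Then $h*f\ge N_1(h)/2$ on $B_1$. Bounded overlap gives $f^p\lesssim\sum F_m^p\mathbf 1_{V_m}\lesssim1$. Hence $\int_{B(z,\rho)}f^p$ is $\lesssim\rho^n\le\rho^\lambda$ for $\rho<1$, and $\lesssim(\rho+\kappa)^\lambda\lesssim\rho^\lambda$ for $\rho\ge1$. So $\|f\|_{\mathcal M}\lesssim1$. ∎

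## 4. Proof of Theorem 1

**Part 1.** Write $f_R=f\mathbf 1_{B_R}$. For $R'>R>2r$, (A2) gives
$$|Tf_{R'}-Tf_R|\le k_{>r}*(|f|\mathbf 1_{B_R^c})\quad\text{a.e. on }B_r.\tag{2}$$
By Lemma 5(a), $k_{>r}*|f|\in L^p(B_r)$. By dominated convergence, the right side of (2) tends to $0$ a.e. and in $L^p(B_r)$ as $R\to\infty$. Hence $\widetilde Tf$ exists. By (A1) it equals $Tf$ when $f\in L^p\cap\mathcal M$.

Applying (A2) to $f_R,g_R$ and passing to an a.e. convergent subsequence gives (A2) for $\widetilde T$. If $S$ is another extension satisfying (A2), then $|Sf-Tf_R|$ is bounded on $B_r$ by the right side of (2). Thus $S=\widetilde T$.

Let $B$ have radius $r$, and put $v=g_R+(f_R-g_R)\mathbf 1_{2B}$. Apply (A1) to the pair $v,g_R$ and (A2) to the pair $f_R,v$. Letting $R\to\infty$ gives
$$\|\widetilde Tf-\widetilde Tg\|_{L^p(B)}\le L\|f-g\|_{L^p(2B)}+\big\|k_{>r}*|f-g|\big\|_{L^p(B)}.\tag{3}$$
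Lemma 5(a) now gives the stated estimate.

**Part 2.** By part 1 it suffices to show that $w=Tf\in\mathring{\mathcal M}(Y)$ for $f\in C_c^\infty(\mathbb R^n;X)$.

Let $r<1$. The set $\{r<|y|\le1\}$ is covered by $O(\log(2/r))$ annuli $A_R$. The set $(x-\operatorname{supp}f)\setminus B_1$ is covered by a number of such annuli that is bounded independently of $x$. Hence $k_{>r}*|f|\le C_fD\log(2/r)$ everywhere. Since $\lambda<n$, (3) with $g=0$ shows that
$$\epsilon(r_0):=\sup_{x,\ r\le r_0}r^{-\lambda/p}\|w\|_{L^p(B(x,r))}\longrightarrow0\qquad(r_0\to0).$$

Let $w_i=\phi_{1/i}*(w\mathbf 1_{B_i})\in C_c^\infty$, where $\phi\ge0$ is a standard mollifier. Then $w_i\to w$ in $L^p$. By Minkowski's inequality each $w_i$ obeys the same bound $\epsilon(r_0)$ on small balls. Therefore
$$\|w-w_i\|_{\mathcal M}\le2\epsilon(r_0)+r_0^{-\lambda/p}\|w-w_i\|_p.$$
Let $i\to\infty$ and then $r_0\to0$.

**Part 3.** Let $b\ge0$ be a block on a ball of radius $r$. The reflection $\check k(y)=k(-y)$ satisfies $[\check k]=[k]$. By Hölder's inequality and Lemma 5(a),
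$$\int(k_{>r}*b)\,|\varphi|=\int b\,(\check k_{>r}*|\varphi|)\lesssim[k]\,\|\varphi\|_{\mathcal M}.$$
Since $(\mathring{\mathcal M})^*=\mathcal H$, it follows that $k_{>r}*b\in\mathcal H$ and
$$\|k_{>r}*b\|_{\mathcal H}\lesssim[k].\tag{4}$$

Let $f,g\in L^{p'}(X)\cap\mathcal H(X)$. Choose blocks $b_i\ge0$, on balls $B^i$ of radii $r_i$, and numbers $c_i\ge0$ such that
$$|f-g|\le v:=\sum_{i\ge1} c_ib_i,\qquad\sum c_i\le2\|f-g\|_{\mathcal H}.$$
Put $w_i=c_ib_i(f-g)/v$, with $w_i=0$ where $v=0$, and put $g_J=g+\sum_{i\le J}w_i$. Then $|w_i|\le c_ib_i$, and $g_J\to f$ in $L^{p'}$ by dominated convergence.

Let $d_i=Tg_i-Tg_{i-1}$. By (A1), $\|d_i\mathbf 1_{2B^i}\|_{\mathcal H}\lesssim Lc_i$. By (A2), $|d_i|\le c_i\,k_{>r_i}*b_i$ a.e. outside $2B^i$. So (4) gives $\|d_i\|_{\mathcal H}\lesssim(L+[k])c_i$.

Since $Tg_J\to Tf$ in $L^{p'}$, we have $|Tf-Tg|\le\sum|d_i|$ a.e. This proves the Lipschitz bound on $L^{p'}\cap\mathcal H$. This subspace is dense in $\mathcal H(X)$ because it contains the finite sums of $X$-valued blocks, and part 3 follows.

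**The converse.** Let $u=pn/(n-\lambda)>p$ and $\vartheta=u'/p'<1$. Consider $h=k\mathbf 1_{\{r<|y|<R\}}$ and $a_m=\int_{rQ_m}h$.

Each set $rQ_m\setminus B_r$ is covered by boundedly many annuli, so $\|a\|_\infty\lesssim D$. By Hölder's inequality, $\sum_{m\in B(z,\rho)}F_m^p\lesssim\rho^\lambda\|F\|_{\ell^u}^p$ for $\rho\ge1$. Hence $\|a\|_{\ell^{u'}}\lesssim N_r(h)$, and so
$$\|a\|_{\ell^{p'}}\le\|a\|_\infty^{1-\vartheta}\|a\|_{\ell^{u'}}^\vartheta\lesssim D^{1-\vartheta}N_r(h)^\vartheta.\tag{5}$$

Suppose $[k]=\infty$. By monotone convergence there are such truncations $h_i$, with radii $r_i$, for which the finite numbers $\nu_i=N_{r_i}(h_i)$ satisfy $\nu_i^{1-\vartheta}\ge4^i$. Define
$$Tf=\sum_{i\ge1}2^{-i}\nu_i^{-\vartheta}\,\mathbf 1_{B_{r_i}}\,(h_i*f).$$
Its kernel lies between $0$ and $k(x-y)$. It is bounded on $L^p$ by (5) and Lemma 5(c). By positivity and Lemma 5(b), there are nonzero bounded $f_i\ge0$ of compact support with
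$$\|Tf_i\|_{\mathcal M}\gtrsim2^{-i}\nu_i^{1-\vartheta}\|f_i\|_{\mathcal M}\ge2^i\|f_i\|_{\mathcal M}.\qquad∎$$

## 5. The positive results

Put $\delta=(n-\lambda)/p>0$.

**Lemma 6.** For $r>0$ and integers $j\ge0$,
$$N_r(k\mathbf 1_{A_{2^jr}})\lesssim W_k(2^{-j\delta}),$$
$$N_r(k_\Omega\mathbf 1_{A_{2^jr}})\lesssim\min\big\{W_\Omega(2^{-j\delta}),\ 2^{-j(1-\lambda)/p}\|\Omega\|_1\big\}.$$

*Proof.* Replacing $k$ by $r^nk(r\,\cdot)$ does not change $W_k$, so we may take $r=1$. Put $R=2^j$. Given $F\in\mathcal F$, define $F(y)=F_m$ on $Q_m$. Then
$$0\le F\le1,\qquad\frac1{|A_R|}\int_{A_R}F\le\Big(\frac1{|A_R|}\int_{A_R}F^p\Big)^{1/p}\le C_0R^{-\delta}$$
for some constant $C_0\ge1$. Among functions $0\le G\le1$ with mean at most $t$ on $A_R$, the integral $\int_{A_R}kG$ is maximized by an indicator function (the bathtub principle). Taking $G=F/C_0$ gives
$$\int_{A_R}kF\le C_0W_k(R^{-\delta}).$$

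On $A_R$ we have $k_\Omega(y)\le R^{-n}|\Omega(y/|y|)|$. With respect to normalized Lebesgue measure on $A_R$, the function $|\Omega(y/|y|)|$ is equimeasurable with $|\Omega|$. Hence $W_{k_\Omega}\lesssim W_\Omega$.

Finally, a line meets each $Q_m$ in length at most $\sqrt n$. So for every $\theta\in S^{n-1}$,
$$\frac1R\int_R^{2R}F(t\theta)^p\,dt\lesssim R^{\lambda-1}.$$
Polar coordinates and Hölder's inequality give $\int_{A_R}k_\Omega F\lesssim R^{(\lambda-1)/p}\|\Omega\|_1$. ∎

Both $W=W_k$ and $W=W_\Omega$ are nondecreasing and satisfy $W(1)\le2W(1/2)$. Therefore
$$\sum_{j\ge0}W(2^{-j\delta})^s\lesssim\int_0^1W(t)^s\,\frac{dt}t.\tag{6}$$

**Proof of Theorem 2.** We have $N_r(k_{>r})\le\sum_{j\ge0}N_r(k\mathbf 1_{A_{2^jr}})$. Apply Lemma 6 and (6) with $s=1$. For $\lambda<1$, sum the geometric series instead. ∎

**Proof of Theorem 3(a).** By Calderón and Zygmund [CZ], $T_\Omega$ and $T_\Omega^*$ are bounded on every $L^p$, $1<p<\infty$, and the principal value exists a.e. for $f\in L^p$. Their method of rotations expresses $T_\Omega$ through Riesz transforms and integrable averages of directional Hilbert transforms. Hence $T_\Omega$ is also bounded on $L^p(\ell^q)$. These operators are $(k_\Omega,p)$- and $(k_\Omega,p')$-admissible, so Theorems 1 and 2 apply.

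It remains to identify the extensions. Let $f\in\mathcal M$ and $k=k_\Omega$. By Lemma 5(a), for a.e. $x$ we have $k_{>\varepsilon}*|f|(x)<\infty$ for all $\varepsilon>0$. For such $x$ and $R>|x|+1$, the truncated integrals of $f$ and $f_R$ differ by at most $k_{>1}*(|f|\mathbf 1_{B_R^c})(x)$. This bound is independent of $\varepsilon$ and tends to $0$ as $R\to\infty$. So the principal value exists a.e., and $T_\Omega f$ and $T_\Omega^*f$ coincide with the extensions of Theorem 1.

On $\mathcal H$ the identification follows from the embedding $\mathcal H\subset L^{u'}$, $u=pn/(n-\lambda)$, which is Hölder's inequality for blocks. ∎

**Proof of the upper bounds in Theorem 4.** Fix a ball $B$ of radius $r$, and put $G=\|(f_i)\|_{\ell^q}$.

We have $M_\Omega f\lesssim\int|\Omega(\theta)|M_\theta f\,d\sigma(\theta)$, where $M_\theta$ is the one-dimensional maximal operator in direction $\theta$. By the Fefferman–Stein inequality [FS], $M_\Omega$ has norm $\lesssim\|\Omega\|_1\lesssim\|\Omega\|_{(1,s)}$ on $L^p(\ell^q)$. This handles the functions $f_i\mathbf 1_{2B}$.

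Let $f_i'=f_i\mathbf 1_{(2B)^c}$ and $h_j=k_\Omega\mathbf 1_{A_{2^jr}}$. On $B$,
$$M_\Omega f_i'\le\sup_{J\ge0}\sum_{j=0}^J2^{(j+1-J)n}\,h_j*|f_i|\lesssim\Big(\sum_{j\ge0}(h_j*|f_i|)^s\Big)^{1/s}.$$
Since $s\le q$, Minkowski's inequality gives $\|(M_\Omega f_i')\|_{\ell^q}\lesssim(\sum_j(h_j*G)^s)^{1/s}$ on $B$. Since $s\le p$, Minkowski's inequality and Lemma 5(a) bound the $L^p(B)$ norm of the last expression by
$$\Big(\sum_j\|h_j*G\|_{L^p(B)}^s\Big)^{1/s}\lesssim r^{\lambda/p}\|G\|_{\mathcal M}\Big(\sum_jN_r(h_j)^s\Big)^{1/s}.$$
Lemma 6 and (6) finish the proof. ∎

## 6. Sharpness

In this section $n\ge2$ and $1\le\lambda<n$. Let
$$P=[-1,1]^n,\qquad U=[-2,2]^{n-1}\times(-\infty,-2].$$
Since $|U\cap B(z,\rho)|\lesssim\min(\rho^n,\rho)\le\rho^\lambda$, we have $\mathbf 1_U\in\mathcal M$. This is the source of the threshold $\lambda=1$.

For $j\ge1$ put $R_j=8^j$ and
$$U_j=[-2,2]^{n-1}\times[-3R_j,-R_j/2]\subset U.$$
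These sets are at mutual distance at least $8$.

For $0<\eta\le1$ let $C_\eta=\{\theta\in S^{n-1}:|\theta-e_n|\le\eta\}$. By the definition of $\Theta$,
$$\mu(\eta):=\int_{C_\eta}\Theta\,d\sigma=\tfrac12W_\Omega(2\sigma(C_\eta))\ge\tfrac12W_\Omega(c_n\eta^{n-1}).$$
By a change of variables and monotonicity,
$$\|\Omega\|_{(1,s)}=\infty\quad\Longrightarrow\quad\int_0^1\mu(\eta)^s\,\frac{d\eta}\eta=\infty\quad\text{and}\quad\sum_j\mu(\eta_j)^s=\infty\tag{7}$$
for every decreasing geometric sequence $(\eta_j)$ in $(0,1]$.

If $x\in P$, $R_j\le t\le2R_j$, $\theta\in C_\eta$ and $2R_j\eta\le1$, then
$$x-t\theta\in U_j\qquad\text{and}\qquad|t\theta_1|\le2R_j\eta.\tag{8}$$

### Proof of Theorem 3(b)

Let $f_J$ be the indicator of $U\cap\{x_n\ge-J-2\}$, so that $\|f_J\|_{\mathcal M}\lesssim1$. Let $x\in P$. If $x-y\in U$, then $y_n\ge1$, so the integrand defining $T_\Theta f_J(x)$ is nonnegative. Also $f_J(x-t\theta)=1$ for $4\le t\le J$ and $\theta\in C_{1/t}$. Thus, by (7),
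$$\inf_PT_\Theta f_J\gtrsim\int_4^J\mu(1/t)\,\frac{dt}t\longrightarrow\infty.\qquad∎$$

### Proof of Theorem 3(c)

Fix $J\ge1$. Put $\eta=8^{-J-1}$, $\omega_j=\pi8^{J-j}$, and
$$a(\theta)=\frac{\operatorname{sgn}(\theta_1)\mathbf 1_{C_\eta}(\theta)}{\sigma(C_\eta)},\qquad f_J(x)=\sum_{j=1}^J\sin(\omega_jx_1)\mathbf 1_{U_j}(x).$$
Then $a$ is a mean-zero $H^1$ atom, so $\|a\|_{H^1}\lesssim1$. Also $|f_J|\le\mathbf 1_U$.

Let $x\in P$, $j\le J$ and $y/|y|\in C_\eta$. If
$$R_j/2\le y_n-x_n\le3R_j,\tag{9}$$
then $|y|\le5R_j$, so $|y_i|\le5R_j\eta<1$ for $i<n$. Hence $x-y\in U_j$ if and only if (9) holds. Condition (9) is invariant under $y_1\mapsto-y_1$, while $a$ changes sign. Expanding $\sin(\omega_j(x_1-y_1))$ therefore gives
$$T_af_J(x)=-\sum_{j=1}^Jc_j(x_n)\cos(\omega_jx_1),$$
where
$$c_j(x_n)=\int_{R_j/2\le y_n-x_n\le3R_j}k_a(y)\sin(\omega_j|y_1|)\,dy.$$

On the support of this integrand, $\omega_j|y_1|\le5\pi/8$, so $\sin(\omega_j|y_1|)\gtrsim\omega_j|y_1|$. By (8), the domain contains all $t\theta$ with $R_j\le t\le2R_j$ and $\theta\in C_\eta$. The mean of $|\theta_1|$ on $C_\eta$ is comparable to $\eta$. Hence
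$$c_j(x_n)\gtrsim\omega_jR_j\eta=\pi/8.$$

The $L^1$ and $L^2$ norms of a lacunary trigonometric polynomial are comparable [Z, Ch. V, §8]. Applying this in the variable $x_1\in[-1,1]$ yields
$$\|T_af_J\|_{L^1(P)}\gtrsim\sqrt J.$$

Each $f_J$ is bounded and has compact support disjoint from $P$. So $\Omega\mapsto T_\Omega f_J|_P$ is a bounded linear map from the mean-zero subspace of $H^1(S^{n-1})$ into $L^1(P)$. We have shown that the norms of these maps tend to infinity. By the Banach–Steinhaus theorem, a single $\Omega$ satisfies $\sup_J\|T_\Omega f_J\|_{L^1(P)}=\infty$. The sequence $(f_J)$ is bounded in every $\mathcal M^{p,\lambda}$ with $\lambda\ge1$, which proves (c). ∎

### Proof of the necessity in Theorem 4

Assume that (1) holds for $M_\Theta$. We show that $\|\Omega\|_{(1,q)}<\infty$ if $q<\infty$, and that $\|\Omega\|_{(1,p)}<\infty$.

*The exponent $q$.* Take $f_j=\mathbf 1_{U_j}$ for $1\le j\le J$. Then $\|(f_j)\|_{\ell^q}\le\mathbf 1_U$. By (8), $M_\Theta f_j\gtrsim\mu(1/(2R_j))$ on $P$. Letting $J\to\infty$ in (1) gives $\sum_j\mu(1/(2R_j))^q<\infty$. Now use (7).

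*The exponent $p$.* We construct one scalar function for which different scales realize the supremum on disjoint parts of $P$. Fix an integer $K\ge1$ with $K(n-\lambda)\ge1$. For $j\ge1$ put
$$\rho_j=2^{-Kj},\qquad\epsilon_j=2^{-j-1},\qquad\ell_j=\epsilon_j\rho_j,$$
$$E_j=\rho_j\mathbb Z+[0,\ell_j],\qquad E_j^+=\rho_j\mathbb Z+[-\ell_j,2\ell_j].$$
Define
$$f(x)=\sum_{j=1}^J\epsilon_j^{-1/p}\,\mathbf 1_{E_j^+}(x_1)\,\mathbf 1_{U_j}(x).$$

We first check that $\|f\|_{\mathcal M}\lesssim1$ uniformly in $J$. For an interval $I$ with $|I|\le2$,
$$\epsilon_j^{-1}|E_j^+\cap I|\lesssim|I|^{1-(n-\lambda)}.$$
Indeed, if $|I|\ge\rho_j$, the left side is at most $6|I|$. If $|I|<\rho_j$, it is at most
$$2^{j+1}|I|\le2\rho_j^{-(n-\lambda)}|I|\le2|I|^{1-(n-\lambda)}.$$
A ball of radius $\rho\le1$ meets at most one $U_j$. So the integral of $f^p$ over it is $\lesssim\rho^{n-1}\rho^{1-(n-\lambda)}=\rho^\lambda$. The part of $U$ inside a ball of radius $\rho>1$ is covered by $O(\rho)$ unit balls, so there the integral is $\lesssim\rho\le\rho^\lambda$.

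Next let $\eta_j=\ell_j/(2R_j)$, a decreasing geometric sequence. By (8),
$$M_\Theta f(x)\gtrsim\epsilon_j^{-1/p}\mu(\eta_j)\qquad(x\in P,\ x_1\in E_j,\ j\le J).$$

The sets $E_j'=([0,1]\cap E_j)\setminus\bigcup_{i>j}E_i$ are pairwise disjoint. For each component $I$ of $E_j$,
$$\sum_{i>j}|E_i\cap I|\le\sum_{i>j}(\epsilon_i\ell_j+\ell_i)\le\big(\tfrac14+\tfrac13\big)\ell_j.$$
Hence $|E_j'|\ge\epsilon_j/3$, and
$$\int_P(M_\Theta f)^p\gtrsim\sum_{j=1}^J|E_j'|\,\epsilon_j^{-1}\mu(\eta_j)^p\gtrsim\sum_{j=1}^J\mu(\eta_j)^p.$$
By (1) the left side is bounded uniformly in $J$. So (7) gives $\|\Omega\|_{(1,p)}<\infty$. ∎

## 7. Two consequences

**The maximal operator can have any critical exponent.** Let $1<p_0<\infty$, and choose $\Omega$ with
$$\Omega^*(t)\approx t^{-1}\big(\log(e/t)\big)^{-1-1/p_0}.$$
Then $W_\Omega(t)\approx(\log(e/t))^{-1/p_0}$. The operator $M_\Theta$ is bounded on every $L^p$, $p>1$. By Theorem 4, for $1\le\lambda<n$ it is bounded on $\mathcal M^{p,\lambda}$ if and only if $p>p_0$.

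Minkowski's inequality gives $\|\Omega\|_{(1,p)}\le\int_0^1\Omega^*(t)(\log(1/t))^{1/p}\,dt$. So $\Omega\in L(\log L)^{1/p}$ always suffices for $M_\Omega$. The example with $p_0=p$ shows that the exponent $1/p$ cannot be lowered when $\lambda\ge1$.

**The endpoint $p=1$.** The proofs of Lemma 5(a) and Lemma 6 remain valid for $p=1$. Seeger [Se] proved that $T_\Omega$ is of weak type $(1,1)$ for mean-zero $\Omega\in L\log L$. On a ball $B$, define $T_\Omega f$ as $T_\Omega(f\mathbf 1_{2B})$ plus the integral over $(2B)^c$, which converges absolutely a.e. Applying Seeger's theorem to the first term and the two lemmas to the second gives, for every $0<\lambda<n$,
$$\sup_{x,\,r,\,t}\ r^{-\lambda}\,t\,\big|\{y\in B(x,r):|T_\Omega f(y)|>t\}\big|\le C_{\Omega,\lambda}\|f\|_{\mathcal M^{1,\lambda}}.$$
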